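\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\h{\hbar}
\def\cb{\bar c}
\def\ii{\mathbf{i}}
\def\sJ{\mathsf{J}}
\def\sR{\mathsf{R}}
\def\MV{\mathcal{V}}
\def\MH{\mathcal{H}}
\def\ME{\mathcal{E}}

\begin{document}

\title{The monodromy of the Liouville reflection operator and the fermionic basis of the sinh-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, at every level, the reflection relations for one-point functions of descendant fields in the sinh-Gordon model with generic coupling. We show that modulo the local integrals of motion the space of descendants has a fermionic basis on which both reflections act by exchanging the two species of fermions, as conjectured by Negro and Smirnov. For this we identify the monodromy of the difference equation defined by the Liouville reflection operator with the Fock $R$-matrix of the quantum toroidal algebra of $gl_1$. The fermions come from the Macdonald expansion of this $R$-matrix at $t=-q$.
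\end{abstract}

\maketitle

\section{Introduction}
The short distance expansion of correlation functions in a massive integrable field theory requires the one-point functions of all local fields, and these cannot be obtained from conformal perturbation theory. For the sinh-Gordon and sine-Gordon models Fateev, Fradkin, Lukyanov, A.~Zamolodchikov and Al.~Zamolodchikov \cite{FFLZZ} proposed to find them from a pair of functional equations, the reflection relations. They solved these equations for the first nontrivial descendant, where they are scalar. In general they form a matrix Riemann--Hilbert problem whose size grows with the level.

A different approach comes from the six vertex model. Its scaling limit led Boos, Jimbo, Miwa and Smirnov to a basis of descendants created by two families of fermions \cite{BJMS,JMS}. This basis is computed level by level, see also \cite{Boos}. Negro and Smirnov \cite{NS} observed that it solves the reflection relations, and turned this observation into a purely algebraic conjecture about the Virasoro and Heisenberg algebras. The conjecture says that a heavily overdetermined linear system has a solution. It was verified by direct computation up to level $10$, and it underlies the formulas of \cite{NS2} for one-point functions at finite temperature. We are not aware of an earlier proof for all levels.

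In this paper we prove the conjecture. Our starting point is the treatment of the Fock $R$-matrix of the quantum toroidal algebra of $gl_1$ by Garbali and de Gier \cite{GdG}. An operator on two Fock spaces which commutes with the diagonal Heisenberg algebra involves one boson only. Its normally ordered symbol is a symmetric function in two alphabets, which can be computed in the basis of Macdonald polynomials. We apply this idea to an operator which is defined transcendentally, namely the monodromy of the reflection relations.

\subsection{The reflection relations}
Let $b$ be the coupling constant and $Q=b+b^{-1}$. We assume that $b\in\bbC$ is generic, by which we mean transcendental. The chiral descendants of the field $e^{2a\varphi}$ form the Fock space $F=\bbC[c_{-1},c_{-2},\dots]$. It is also a Virasoro module, with central charge $1+6Q^2$ and highest weight $a(Q-a)$. The local integrals of motion act on $F$ by operators $\ii_1=L_{-1},\ii_3,\ii_5,\dots$, where $\ii_n$ raises the level by $n$. One-point functions vanish on their images, so the relevant space is
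\[
\bar F=F(a)\Big/\sum_{n\ \mathrm{odd}}\ii_nF(a),\qquad F(a)=F\otimes\bbC(a).
\]
We write $\equiv$ for equality modulo these images.

Two involutions act on $\bar F$. The first one, $\s_1$, sends $a$ to $-a$ and $c_n$ to $-c_n$. It expresses the symmetry $\varphi\to-\varphi$. The second one, $\s_2$, sends $a$ to $Q-a$ and fixes the Virasoro monomials $L_{-\l_1}\cdots L_{-\l_k}1$. It is inherited from Liouville theory \cite{ZZ}. The reflection relations state that the one-point function, divided by $\langle e^{2a\varphi}\rangle$, is invariant under both involutions acting on the two chiralities. Each involution is trivial in its own basis. The problem is to find one basis in which both are simple.

\subsection{The fermionic basis}
A \emph{fermionic label} of level $d$ is a pair $(I,J)$ of finite sets of odd positive integers with $|I|=|J|$ and $\sum_{j\in I}j+\sum_{j\in J}j=d$. Set
\begin{equation}\label{eq:m}
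m_{I,J}(a)=\prod_{j\in I}(2a+jb)\prod_{j\in J}(2a+jb^{-1}).
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
For every fermionic label $(I,J)$ of level $d$ there are a linear combination $\MV_{I,J}(a)$ of monomials in $L_{-1},L_{-2},\dots$ and a polynomial $\MH_{I,J}(a)$ in $c_{-1},c_{-2},\dots$, both of level $d$ and with coefficients in $\bbC[a]$, such that
\begin{gather}
\MV_{I,J}(Q-a)=\MV_{J,I}(a),\qquad \s_1\MH_{I,J}=\MH_{J,I},\label{eq:main1}\\
\MV_{I,J}(a)\,1\equiv m_{I,J}(a)\,\MH_{I,J}(a),\label{eq:main2}
\end{gather}
and the classes of the $\MH_{I,J}$ form a basis of $\bar F$. Conditions \eqref{eq:main1} and \eqref{eq:main2} determine each class up to a constant factor, even if rational coefficients are allowed.
\end{thm}

The existence of such a basis with rational coefficients is the conjecture of \cite{NS}. There it is written in terms of the parts of $\MV_{I,J}$ and $\MH_{I,J}$ which are even and odd under $I\leftrightarrow J$. The general solution of the reflection relations follows at once (Corollary~\ref{cor:sol}). By uniqueness our basis agrees with the one coming from the lattice at every level where the latter is known to satisfy \eqref{eq:main1} and \eqref{eq:main2}. We do not study the scaling limit of the lattice model itself.

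\subsection{Construction of the basis using the Fock $R$-matrix}
The proof has four steps.
\begin{enumerate}
\item[1.] The product $\s_1\s_2$ defines a difference equation in $a$. We let its step be a free parameter. The equation has a canonical solution $\Psi$ in a right half plane. Comparing $\Psi$ with its reflection gives a periodic matrix $S$, the monodromy.
\item[2.] We add a second boson on which $S$ acts trivially. In the doubled space the difference equation has a deformation in a parameter $z$ which is compatible with a differential equation in $z$. Moving from $z=1$ to $z=0$ we compute one block of $S$.
\item[3.] Since $S$ involves one boson only, this block determines its symbol. The connection formula of Okounkov and Pandharipande \cite{OP} shows that the symbol is diagonal in Macdonald polynomials. Hence $S$ is the Fock $R$-matrix (Theorem~\ref{thm:mon}).
\item[4.] The step of the sinh-Gordon model corresponds to $t=-q$. At this point the odd modes of the boson become the integrals of motion. On the even modes $S$ sends a Schur function to a multiple of the transposed Schur function. Dividing by Gamma functions we obtain polynomial vectors.
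\end{enumerate}

The principle that the monodromy of a rational $R$-matrix is a trigonometric one is due to Tarasov and Varchenko \cite{TV} in the case of $sl_2$. For its elliptic counterpart on quiver varieties see \cite{AO}. The compatible pair of equations in step~2 comes from the work of Maulik and Okounkov \cite{MO}. Here we need the monodromy at the singular point $z=1$, in an explicit normalization which survives at $t=-q$, and we derive it directly. The deformed Virasoro algebra and Macdonald polynomials with $t=-q$ are known to describe sinh-Gordon form factors \cite{Luk,LP}. Theorem~\ref{thm:mon} connects them with the Virasoro algebra of the ultraviolet theory.

\subsection{Levels two and four}
At level two we have
\[
L_{-2}1\equiv\tfrac12(2a+b)(2a+b^{-1})\,c_{-1}^2,
\]
which is the identity behind the result of \cite{FFLZZ}. At level four the fermionic vectors found in \cite{BJMS} are proportional to
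\begin{equation}\label{eq:four}
\Big(L_{-2}^2+\Big(\frac{4Q^2-10}{3}\pm\frac23(b-b^{-1})(Q-2a)\Big)L_{-4}\Big)1 .
\end{equation}
Our construction shows that for $a\to\infty$ every basis vector becomes proportional to a Schur function in the variables $\xi_m$ of \eqref{eq:xi}. The leading terms of \eqref{eq:four} are indeed proportional to $\xi_1^2\mp\xi_2$.

\subsection{Outline}
Section~\ref{sec:fock} sets up the Fock module, the difference equation and its monodromy. In Section~\ref{sec:R} we write the toroidal $R$-matrix in the Macdonald basis. In Section~\ref{sec:mon} we compute the monodromy, and in Section~\ref{sec:ferm} we specialize it and prove Theorem~\ref{thm:main}. The asymptotic estimates and a Pfaffian integral are placed in the appendices.

\section{The Fock module}\label{sec:fock}
All operators below are homogeneous in the level. Limits and estimates are taken on one level at a time, so they concern finite matrices.

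\subsection{The reflection operator}
Let $\e_1,\e_2\in\bbC^*$ and $\h=\e_1+\e_2$, and fix $g$ with $g^2=-\e_1\e_2$. On $F$ we set $c_n=n\,\partial/\partial c_{-n}$ for $n>0$. The level operator is $D=\sum_{n>0}c_{-n}c_n$, and $\s$ is the automorphism $c_{-n}\mapsto-c_{-n}$. The operators
\begin{equation}\label{eq:L}
L_n(u)=\frac12\sum_{m\neq0,n}c_mc_{n-m}+\frac{u+n\h}{\sqrt2\,g}\,c_n\quad(n\ne0),\qquad
L_0(u)=D+\frac{\h^2-u^2}{4\e_1\e_2}
\end{equation}
represent the Virasoro algebra with central charge $1+6\h^2/(\e_1\e_2)$.

Let $\Pi(u)$ be the map from the Verma module to $F$ which sends an ordered monomial $L_{-\l}$ to $L_{-\l}(u)1$. By the determinant formula of Feigin and Fuchs \cite{FFu}, it is invertible on level $d$ unless
\begin{equation}\label{eq:walls}
u=r\e_1+s\e_2,\qquad r,s\geq1,\quad rs\leq d.
\end{equation}
The Verma module depends only on $u^2$. Therefore the \emph{reflection operator} $R(u)=\Pi(-u)\Pi(u)^{-1}$ satisfies
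\begin{equation}\label{eq:RL}
R(u)L_n(u)=L_n(-u)R(u),\qquad R(-u)R(u)=1,\qquad R(u)1=1 .
\end{equation}
It is rational in $u$, with poles only at the points \eqref{eq:walls}. We write $U(u)=\s R(u)$.

\begin{lem}\label{lem:U}
As $u\to\infty$ we have $U(u)=1+2\h D/u+O(u^{-2})$.
\end{lem}
\begin{proof}
We have $L_{-\l}(u)1=(u/\sqrt2g)^{\ell(\l)}(c_{-\l}+O(u^{-1}))$, so $U=1+U_1/u+O(u^{-2})$. The term of order $u^0$ in $UL_n(u)=\s L_n(-u)\s\, U$ gives $[U_1,c_n]=-2n\h\,c_n$. Together with $U_11=0$ this forces $U_1=2\h D$.
\end{proof}

\subsection{The difference equation}
Since $D$ is a scalar on each level, Lemma~\ref{lem:U} shows that
\begin{equation}\label{eq:Psi}
\Psi(u)=\lim_{N\to\infty}U(u+1)U(u+2)\cdots U(u+N)\,N^{-2\h D}
\end{equation}
converges away from the poles of the factors, locally uniformly in $u$ and in the parameters. It is holomorphic and invertible for large $\operatorname{Re}u$, and
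\begin{equation}\label{eq:Psiprop}
\Psi(u-1)=U(u)\Psi(u),\qquad \Psi(u)=u^{-2\h D}\big(1+O(u^{-1})\big).
\end{equation}
The estimate holds as $u\to\infty$ with $\operatorname{Re}u$ bounded below.

\begin{defn}
The monodromy of the difference equation is
\begin{equation}\label{eq:S}
S(u)=\Psi(-u)^{-1}R(u)\Psi(u)=\Psi(-1-u)^{-1}\s\,\Psi(u).
\end{equation}
\end{defn}
The two expressions agree by \eqref{eq:RL} and \eqref{eq:Psiprop}. Comparing them also gives $S(u-1)=S(u)$.

\subsection{Local integrals of motion}\label{ssec:IM}
The sinh-Gordon model corresponds to
\begin{equation}\label{eq:shG}
\e_1=-\frac{b}{2Q},\qquad \e_2=-\frac{b^{-1}}{2Q},\qquad \h=-\frac12,\qquad u=\frac aQ-\frac12 .
\end{equation}
Then $a\mapsto-a$ is $u\mapsto-1-u$, and $a\mapsto Q-a$ is $u\mapsto-u$. The involutions of the introduction are
\[
(\s_1f)(a)=\s f(-a),\qquad(\s_2f)(a)=R(-u)f(Q-a).
\]

Let $c(y)=\sum_nc_ny^{-n-1}$ with $c_0=(u-\h)/\sqrt2g$, which is proportional to $a$. The operators \eqref{eq:L} are the modes of $\frac12{:}c^2{:}-\frac{\h}{\sqrt2g}\partial c$. We use the existence theorem for the quantum KdV Hamiltonians \cite{FF}. For generic $b$ and each odd $n$ the Virasoro vertex algebra contains a field of spin $n+1$ with the following property. Up to a total derivative it is an even differential polynomial in $c(y)$, in which ${:}c^{n+1}{:}$ has a nonzero coefficient. The operator $\ii_n(u)$ is the residue of this field at $y=0$. It is polynomial in $u$, and we normalize it so that
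\begin{equation}\label{eq:iprop}
R(u)\ii_n(u)=\ii_n(-u)R(u),\qquad \s\,\ii_n(u)=\ii_n(-1-u)\,\s,\qquad \ii_n(u)=u^nc_{-n}+O(u^{n-1}).
\end{equation}
The last formula holds because every term of $\ii_n$ contains a nonzero mode, so only ${:}c^{n+1}{:}$ can supply $n$ factors $c_0$.

\begin{lem}\label{lem:i}
For the parameters \eqref{eq:shG} and odd $n$ we have $\ii_n(u)\Psi(u)=\Psi(u)\,c_{-n}$.
\end{lem}
\begin{proof}
By \eqref{eq:iprop} we have $U(u)\ii_n(u)=\ii_n(u-1)U(u)$, so $\Psi^{-1}\ii_n\Psi$ is periodic. Since $\Psi=u^D(1+O(u^{-1}))$, it tends to $c_{-n}$ as $\operatorname{Re}u\to+\infty$.
\end{proof}

\section{The $R$-matrix in the Macdonald basis}\label{sec:R}
\subsection{Macdonald polynomials}
Let $P_\l$ be the Macdonald polynomials with parameters $q,t$, and let $P^*_\l$ be the dual basis for Macdonald's scalar product \cite{Mac}. The adjoint of the power sum $p_n$ is $p_n^\perp=n\frac{1-q^n}{1-t^n}\frac{\partial}{\partial p_n}$. For commuting elements $X_1,X_2,\dots$ we write $P_\l(X)$ for the result of substituting $p_n=X_n$. For the box in row $i$ and column $j$ we set $\chi_\square=q^{j-1}t^{1-i}$.

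The zero mode of
\[
\ME(z)=\sum_n\ME_nz^{-n}=\exp\Big(\sum_{n>0}\frac{1-t^{-n}}np_nz^n\Big)\exp\Big(-\sum_{n>0}\frac{1-t^n}np_n^\perp z^{-n}\Big)
\]
is the Macdonald operator \cite{Sh}. Its eigenvalue on $P_\l$ is $1-(1-q)(1-t^{-1})\sum_{\square\in\l}\chi_\square$. Directly from the definition,
\begin{equation}\label{eq:Ecom}
[\ME_0,p_1]=-(1-q)\ME_{-1},\qquad[p_1^\perp,\ME_0]=-(1-q)t^{-1}\ME_1 .
\end{equation}

\subsection{The symbol of the $R$-matrix}
Let $v^2=q/t$ and $[2]_n=v^n+v^{-n}$. Consider creation operators $X_n$ and annihilation operators $Z_n$ with
\begin{equation}\label{eq:XZ}
[Z_m,X_n]=-\delta_{m,n}\,n\,\frac{1-q^n}{1-t^n}\,[2]_n .
\end{equation}
Put $Y^{\pm}(z)=\phi(z)^{\pm1}\psi(z)^{\pm1}$, where
\[
\phi(z)=\exp\Big(\sum_{n>0}\frac{1-t^{-n}}{n[2]_n}X_nz^n\Big),\qquad
\psi(z)=\exp\Big(\sum_{n>0}\frac{1-t^{n}}{n[2]_n}Z_n(vz)^{-n}\Big).
\]
For generic parameters there is a level preserving operator $\sR(x)$ with $\sR(x)1=1$ and
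\begin{equation}\label{eq:single}
\sR(x)\big(xY^+(z)+Y^-(v^2z)\big)=\big(Y^+(z)+xY^-(v^2z)\big)\sR(x).
\end{equation}
It is the reflection operator of the deformed Virasoro algebra \cite{SKAO}. Multiplying $\sR$ on the left by $\s v^{-2D}$ turns \eqref{eq:single} into the equation to which the coproduct relations of the toroidal algebra are reduced in \cite{GdG}, see also \cite{FHMZ}. In this sense $\sR$ is the Fock $R$-matrix. Explicit formulas for it in terms of Macdonald operators were obtained in \cite{GN}. We derive the form that we need by the constant term method of \cite{GdG}.

\begin{prop}\label{prop:symbol}
We have
\begin{equation}\label{eq:Rsym}
\sR(x)=\sum_\l\ \prod_{\square\in\l}\frac{v(x-\chi_\square)}{x-v^2\chi_\square}\;P_\l(X)P^*_\l(Z).
\end{equation}
\end{prop}
\begin{proof}
Write $\sR$ in normal order and regard it as a symmetric function in two alphabets with power sums $X_n$ and $Z_n$. Left multiplication by $Z_n$ becomes $Z_n-[2]_nX_n^\perp$, and right multiplication by $X_n$ becomes $X_n-[2]_nZ_n^\perp$. We rewrite \eqref{eq:single} by these rules and multiply by $\phi(v^2z)\psi(z)^{-1}$. The result is
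\[
\big(x\,\Omega^+(z)+\ME^Z(tv^{-2}z^{-1})\big)\sR=\big(\ME^X(vz)+x\,\Omega^-(z)\big)\sR .
\]
Here the superscript of $\ME$ indicates the alphabet, $\Omega^-(z)$ is a power series in $z^{-1}$ with constant term $1$, and
\[
\Omega^+(z)=\exp\Big(\sum_{n>0}\frac{1-t^{-n}}n\,(v^nX_n-Z_n^\perp)z^n\Big).
\]
The constant term in $z$ is $\ME_0^X\sR=\ME_0^Z\sR$. Hence $\sR=\sum_\l\rho_\l P_\l(X)P^*_\l(Z)$ with $\rho_\emptyset=1$.

Now take the coefficient of $z\,P_{\l+\square}(X)P^*_\l(Z)$ and use \eqref{eq:Ecom}. Every term contains the same nonzero Pieri coefficient and the factor $1-t^{-1}$. Cancelling them leaves
\[
x(v\rho_\l-\rho_{\l+\square})+v^2\chi_\square\rho_{\l+\square}=v\chi_\square\rho_\l ,
\]
which gives \eqref{eq:Rsym}.
\end{proof}

\section{The monodromy and the $R$-matrix}\label{sec:mon}
We relate the two sets of parameters by
\begin{equation}\label{eq:par}
q=e^{2\pi i\e_1},\qquad t=e^{-2\pi i\e_2},\qquad v=e^{\pi i\h},\qquad x=e^{2\pi iu}.
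\end{equation}
We realize \eqref{eq:XZ} on $F$ by
\begin{equation}\label{eq:kappa}
X_n=\kappa_nc_{-n},\qquad Z_n=-\frac{1-q^n}{1-t^n}\,\frac{2\cos\pi n\h}{\kappa_n}\,c_n,\qquad
\kappa_n=\frac{\sqrt{2\pi}\;\Gamma(1-n\e_2)}{g\,n\,\Gamma(n\e_1)\,\Gamma(\frac12-n\h)}.
\end{equation}
For the box in row $i$ and column $j$ let $\e_\square=(j-1)\e_1+(i-1)\e_2$, and let $\e_\l=\sum_{\square\in\l}\e_\square$.

\begin{thm}\label{thm:mon}
As meromorphic functions of $u,\e_1,\e_2$ we have $S(u)=\sR(x)$, that is,
\begin{equation}\label{eq:mon}
S(u)=\sum_\l\ \prod_{\square\in\l}\frac{\sin\pi(u-\e_\square)}{\sin\pi(u-\h-\e_\square)}\;P_\l(X)P^*_\l(Z).
\end{equation}
\end{thm}

The proof occupies the rest of this section. By continuity we may assume that $1,\e_1,\e_2$ are linearly independent over $\mathbb Q$.

\subsection{The differential equation on one Fock space}
Let $\Lambda=\bbC[\a_{-1},\a_{-2},\dots]$ and $\a_n=n\,\partial/\partial\a_{-n}$. Define
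\[
M_1(z)=\frac g2\sum_{k,l>0}(\a_{-k-l}\a_k\a_l+\a_{-k}\a_{-l}\a_{k+l})
-\frac\h2\sum_{n>0}\Big(n\frac{1+z^n}{1-z^n}-\frac{1+z}{1-z}\Big)\a_{-n}\a_n .
\]
This operator is regular for $|z|<1$ and at $z=1$. The operator $M_1(0)$ has a basis of eigenvectors $\sJ_\l$, the suitably rescaled Jack polynomials, with eigenvalues $-\e_\l$. By the Pieri rule $\a_{-1}\sJ_\l$ is a combination of all the $\sJ_{\l+\square}$ with nonzero coefficients.

Let $z^{-\e_\l}y_\l(z)$ be the solution of $z\partial_zy=M_1(z)y$ with $y_\l$ holomorphic at $0$ and $y_\l(0)=\sJ_\l$. We use the connection formula of Okounkov and Pandharipande \cite{OP}:
\begin{equation}\label{eq:OP}
y_\l(1)\ \text{ is a nonzero multiple of }\ P_\l\big|_{p_n=\theta_n\a_{-n}},\qquad
\theta_n=-\frac{n^{n\h-1}\,\Gamma(1-n\e_2)}{g\,\Gamma(n\e_1)} .
\end{equation}
In \cite{OP} the variable is $-z$ and the $n$-th power sum is our $-\a_{-n}/g$. The value of the solution is given there as the modified Macdonald polynomial, with $p_n$ multiplied by $2\pi i\,n^{n\h-1}/(\Gamma(n\e_1)\Gamma(n\e_2))$. The modified polynomial is a multiple of $P_\l$ with $p_n$ divided by $1-t^n$. The reflection formula for $\Gamma$ and the homogeneity of $P_\l$ then give \eqref{eq:OP}.

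We write $\sJ_\l^*$ and $y^*_\l(z)$ for the bases dual to $\sJ_\l$ and $y_\l(z)$.

\subsection{The differential equation on two Fock spaces}
Let $\a_n$ and $\b_n$ act on the two factors of $\Lambda\otimes\Lambda$. We introduce the commuting bosons
\[
\cb_n=\frac{\a_n+\b_n}{\sqrt2},\qquad c_n=\frac{\a_n-\b_n}{\sqrt2}.
\]
The operators $R$, $\s$, $\Psi$ and $S$ act through $c_n$ and commute with $\cb_n$. In particular $\s$ exchanges the two tensor factors. Let $D_\a,D_\b,D_{\cb},D_c$ be the four level operators. We work on total level $d$ and set
\[
H=\tfrac12(D_\a-D_\b),\qquad E=D_{\cb}-D_c=\sum_{n>0}(\a_{-n}\b_n+\b_{-n}\a_n).
\]
Consider the equation
\begin{equation}\label{eq:ode}
z\partial_z\Phi=M_2(z,u)\Phi,
\end{equation}
where
\[
M_2(z,u)=M_1(z)\otimes1+1\otimes M_1(z)+uH-\h\sum_{n>0}\frac{n}{1-z^n}\big(\a_{-n}\b_n+z^n\b_{-n}\a_n\big).
\]
This is the quantum differential equation for rank two instantons \cite{MO}. The next two lemmas also go back to \cite{MO}. We include the short proofs.

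\begin{lem}\label{lem:sym}
The operator $R(u)$ maps solutions of \eqref{eq:ode} with parameter $u$ to solutions with parameter $-u$. The operator $z^{-H}\s$ maps them to solutions with parameter $-1-u$.
\end{lem}
\begin{proof}
In terms of $\cb_n$ and $c_n$ we find
\[
M_2(z,u)=\frac g{\sqrt2}\Big(\frac16\sum_{\substack{k+l+n=0\\ kln\ne0}}{:}\cb_k\cb_l\cb_n{:}+\sum_{n\neq0}\cb_{-n}L_n(u)\Big)
-\h\sum_{n>0}n\frac{1+z^n}{1-z^n}\cb_{-n}\cb_n+\frac{\h d}2\,\frac{1+z}{1-z}.
\]
So the first statement follows from \eqref{eq:RL}. Conjugation by $z^{-H}$ multiplies $\a_{-n}\b_n$ by $z^{-n}$ and $\b_{-n}\a_n$ by $z^n$. Hence $z^{-H}\s$ conjugates $M_2(z,u)$ into $M_2(z,-u)$. It conjugates $z\partial_z$ into $z\partial_z+H$, which gives the second statement.
\end{proof}

In particular $T(u)=z^{-H}U(u)$ maps solutions with parameter $u$ to solutions with parameter $u-1$. Let $r(u)$ be the operator on $\Lambda=\Lambda\otimes1$ obtained by applying $U(u)$ and then setting all $\b_{-n}$ to zero.

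\begin{lem}\label{lem:vac}
We have $r(u)\sJ_\l=r_\l(u)\sJ_\l$, where $r_\l(u)=\prod_{\square\in\l}\dfrac{u-\e_\square}{u-\h-\e_\square}$.
\end{lem}
\begin{proof}
The operator $M_2(0,u)$ preserves $\Lambda\otimes1$, and $\s M_2(0,-u)\s$ preserves the ideal generated by the $\b_{-n}$. They induce the same operator $M_1(0)+ud/2$ on the subspace and on the quotient, and $U(u)$ intertwines them. So $r(u)$ commutes with $M_1(0)$.

Let $\partial_\a=\sum_{n>0}\a_{-n-1}\a_n$, and similarly for the other bosons. Then $\partial_\a+\partial_\b=\partial_{\cb}+\partial_c$. Since $R$ commutes with $\partial_{\cb}$ and $\cb_{-1}$, relation \eqref{eq:RL} for $L_{-1}$ gives
\[
U\big(g\partial_\a+g\partial_\b+(u-\h)\a_{-1}\big)=\big(g\partial_\a+g\partial_\b+u\a_{-1}-\h\b_{-1}\big)U.
\]
Therefore $r\,(g\partial_\a+(u-\h)\a_{-1})=(g\partial_\a+u\a_{-1})\,r$. Apply this to $\sJ_\l$ and use $g\partial_\a=[M_1(0),\a_{-1}]$. The vectors $\sJ_{\l+\square}$ lie in distinct eigenspaces of $M_1(0)$. By induction we get $(u-\h-\e_\square)\,r\,\sJ_{\l+\square}=(u-\e_\square)\,r_\l\,\sJ_{\l+\square}$.
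\end{proof}

\subsection{Solutions at $z=1$ and at $z=0$}
Put $z=e^{-\tau}$ with $\tau>0$. Near $\tau=0$ we have $M_2=-\h E/\tau+O(1)$. As $\h$ is irrational, \eqref{eq:ode} has a unique fundamental solution
\[
\Phi(\tau,u)=(1+O(\tau))\,\tau^{\h E}
\]
whose first factor is holomorphic at $\tau=0$. It is entire in $u$. The operators $R$ and $\s$ commute with $E$, so Lemma~\ref{lem:sym} and uniqueness give
\begin{equation}\label{eq:Phicov}
R(u)\Phi(\tau,u)=\Phi(\tau,-u)R(u),\qquad T(u)\Phi(\tau,u)\Psi(u)=\Phi(\tau,u-1)\Psi(u-1).
\end{equation}

At $z=0$ we consider a vector solution of \eqref{eq:ode} and a covector solution of $z\partial_zY^*=-Y^*M_2$:
\[
Y_\l(z,u)=z^{ud/2-\e_\l}\,\eta_\l(z,u),\qquad Y^*_\l(z,u)=z^{ud/2+\e_\l}\,\eta^*_\l(z,u),\qquad|\l|=d.
\]
Here $\eta_\l$ and $\eta_\l^*$ are power series in $z$ with constant terms $\sJ_\l\otimes1$ and $1^*\otimes\sJ^*_\l$, and $1^*$ is the vacuum covector. They exist and are unique for $u$ outside a countable set.

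We have $z^{-H}=z^{-d/2}z^{D_\b}$ and $z^{H}=z^{-d/2}z^{D_\a}$, and also $T(u)^{-1}=R(-u)\s z^H$. Comparing leading coefficients and using Lemma~\ref{lem:vac} we obtain
\begin{equation}\label{eq:TY}
T(u)Y_\l(z,u)=r_\l(u)Y_\l(z,u-1),\qquad Y^*_\l(z,u)T(u)^{-1}=r_\l(-u)Y^*_\l(z,u-1).
\end{equation}

The next lemma describes these solutions for large imaginary $u$. Let $\Theta(\tau)$ be the solution of $z\partial_z\Theta=(M_1\otimes1+1\otimes M_1)\Theta$ with $\Theta(0)=1$. Set
\begin{equation}\label{eq:A}
A_n^\pm=\frac{(4/n)^{\pm n\h}\,\Gamma(\frac12\pm n\h)}{\sqrt{2\pi}},\qquad\text{so that}\quad A_n^+A_n^-=\frac1{2\cos\pi n\h}.
\end{equation}
Define algebra homomorphisms $\iota:\Lambda\to\Lambda\otimes\Lambda$ and $\varpi:\Lambda\otimes\Lambda\to\Lambda$ by
\[
\iota(\a_{-n})=A_n^-\cb_{-n}+A_n^+c_{-n},\qquad\varpi(\cb_{-n})=A_n^+\a_{-n},\qquad\varpi(c_{-n})=-A_n^-\a_{-n}.
\]

\begin{lem}\label{lem:asym}
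Fix $\tau>0$ and a large real number $u_0$. The limits below are taken as $\operatorname{Im}u\to\pm\infty$ and are uniform for $u_0\leq\operatorname{Re}u\leq u_0+1$.
\begin{enumerate}
\item[(a)] The functions $\eta_\l$ and $\eta^*_\l$ are holomorphic for $\operatorname{Re}u\geq u_0$. They tend to $y_\l(z)\otimes1$ and $1^*\otimes y^*_\l(z)$.
\item[(b)] There are invertible operators $B_\pm$, independent of $\tau$ and $u$, such that $e^{u\tau H}\Phi(\tau,u)\,u^{\h E}\to\Theta(\tau)B_\pm$.
\item[(c)] We have $B_\pm^{-1}(f\otimes1)=\iota(f)$ for $f\in\Lambda$, and $(1^*\otimes\mathrm{id})B_\pm=\varpi$.
\end{enumerate}
\end{lem}
The proof is in Appendix~\ref{app:asym}.

\subsection{One block of the monodromy}
\begin{prop}\label{prop:block}
The operator $\varpi\,S(u)\,\iota$ on $\Lambda$ is diagonal in the basis $y_\l(1)$, with eigenvalues
\[
\prod_{\square\in\l}\frac{\sin\pi(u-\e_\square)}{\sin\pi(u-\h-\e_\square)} .
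\]
\end{prop}
\begin{proof}
The functions
\[
\g_\l(u)=\prod_{\square\in\l}\frac{\Gamma(u+1-\h-\e_\square)}{\Gamma(u+1-\e_\square)},\qquad
\g^*_\l(u)=\prod_{\square\in\l}\frac{\Gamma(u+1+\h+\e_\square)}{\Gamma(u+1+\e_\square)}
\]
satisfy $\g_\l(u-1)=r_\l(u)\g_\l(u)$ and $\g^*_\l(u-1)=r_\l(-u)\g^*_\l(u)$. For large $u$ in a right half plane they behave as $u^{-\h d}$ and $u^{\h d}$. Define
\[
w_\l=\g_\l(u)\,\Psi(u)^{-1}\Phi(\tau,u)^{-1}Y_\l(z,u),\qquad
w^*_\l=\g^*_\l(u)\,Y^*_\l(z,u)\Phi(\tau,u)\Psi(u).
\]
These do not depend on $z$. By \eqref{eq:Phicov} and \eqref{eq:TY} they are periodic in $u$. They are holomorphic for large $\operatorname{Re}u$, so they extend to entire functions.

Since $-2D_c=E-d$, formula \eqref{eq:Psiprop} reads $\Psi(u)=u^{-\h d}u^{\h E}(1+O(u^{-1}))$. The operators $z^{ud/2}e^{u\tau H}=z^{uD_\b}$ and $z^{ud/2}e^{-u\tau H}=z^{uD_\a}$ are bounded in the strip. They fix $y_\l\otimes1$ and $1^*\otimes y_\l^*$ respectively. So Lemma~\ref{lem:asym} shows that $w_\l$ and $w^*_\l$ have finite limits at both ends of the strip. By Liouville's theorem they are constant, and the limits give
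\[
w_\l=\iota\big(y_\l(1)\big),\qquad w^*_\l=y^*_\l(1)\circ\varpi .
\]

We now evaluate $w_\mu^*$ at $-u$ and $w_\l$ at $u$, for generic $u$. By \eqref{eq:S} and \eqref{eq:Phicov},
\[
w^*_\mu\,S(u)\,w_\l=\g^*_\mu(-u)\g_\l(u)\;Y^*_\mu(z,-u)R(u)Y_\l(z,u).
\]
The pairing on the right is independent of $z$. It equals $z^{\e_\mu-\e_\l}$ times a power series, whose constant term is $\delta_{\l,\mu}r_\l(u)$ by Lemma~\ref{lem:vac}. The exponent is either zero or not an integer. Hence the pairing equals $\delta_{\l,\mu}r_\l(u)$. Finally $\g^*_\l(-u)\g_\l(u)r_\l(u)=\g^*_\l(-u)\g_\l(u-1)$, which is the stated product of sines.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mon}}
The operator $S(u)$ involves only the boson $c_n$. So it has a unique normally ordered expansion $\sum S_{\mu,\nu}\,c_{-\mu}c_\nu$ over pairs of partitions of equal weight. The key fact is that $\varpi\iota(\a_{-n})=0$. It implies, for $f\in\Lambda$,
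\begin{equation}\label{eq:compress}
\varpi\,c_{-\mu}c_\nu\,\iota(f)=\prod_{n\in\mu}(-A_n^-)\prod_{n\in\nu}A_n^+\cdot\a_{-\mu}\;1^*(\a_\nu f).
\end{equation}
Thus, up to nonzero factors, the coefficients $S_{\mu,\nu}$ are the matrix elements of the block $\varpi S\iota$.

By \eqref{eq:OP}, the projector onto $y_\l(1)$ along the other basis vectors is
\[
f\mapsto P_\l\big|_{p_n=\theta_n\a_{-n}}\cdot1^*\Big(P^*_\l\big|_{p_n=\frac{1-q^n}{1-t^n}\theta_n^{-1}\a_n}\,f\Big).
\]
By \eqref{eq:compress} this is the block of $P_\l(X')P^*_\l(Z')$, where
\[
X'_n=-\frac{\theta_n}{A_n^-}\,c_{-n},\qquad Z'_n=\frac{1-q^n}{1-t^n}\,\frac{c_n}{\theta_nA_n^+}.
\]
From \eqref{eq:kappa} and \eqref{eq:A} we get $X_n'=4^{n\h}X_n$ and $Z'_n=4^{-n\h}Z_n$. The powers of $4$ cancel by homogeneity, and Proposition~\ref{prop:block} gives \eqref{eq:mon}. Under \eqref{eq:par} this is the same as \eqref{eq:Rsym}.\qed

\section{The monodromy and free fermions}\label{sec:ferm}
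From now on the parameters are given by \eqref{eq:shG}, so that $v=-i$ and $t=-q$. Since $\e_1$ is irrational, $q^kt^l\neq1$ for all $k,l\geq0$ which are not both zero. Hence the Macdonald polynomials are defined and all $\kappa_n$ are finite and nonzero. Theorem~\ref{thm:mon} therefore applies.

\subsection{The monodromy on the even modes}
By \eqref{eq:kappa} we have $Z_n=0$ for odd $n$. So $S(u)$ commutes with $c_{-1},c_{-3},\dots$, in agreement with Lemma~\ref{lem:i}. Let $\bar S(u)$ be the induced operator on the quotient of $F$ by the ideal generated by these variables. This quotient is the polynomial ring in
\begin{equation}\label{eq:xi}
\xi_m=\tfrac12X_{2m}=\sqrt2\,g\,m\,\frac{(1-mb/Q)_{m-1}}{(1/2)_m}\;c_{-2m},
\end{equation}
where $(y)_m=y(y+1)\cdots(y+m-1)$. By \eqref{eq:XZ},
\begin{equation}\label{eq:Zeven}
\tfrac12v^{2m}Z_{2m}=-m\,\partial/\partial\xi_m .
\end{equation}

Let $s_\mu(\xi)$ be the Schur function with power sums $\xi_m$. For a fermionic label $(I,J)$ let $\mu$ be the partition whose diagonal boxes have leg lengths $(j-1)/2$, $j\in I$, and arm lengths $(j-1)/2$, $j\in J$. We put $e_{I,J}=s_\mu(\xi)$. These vectors form a basis of $\bbC[\xi_1,\xi_2,\dots]$, and $e_{I,J}$ has the same level as its label. Define
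\[
G_j(a;b)=\frac{\Gamma\big(1+\frac{2a+jb}{2Q}\big)}{\Gamma\big(\frac{2a-jb^{-1}}{2Q}\big)},\qquad
G_{I,J}(a)=\prod_{j\in I}G_j(a;b)\prod_{j\in J}G_j(a;b^{-1}).
\]

\begin{prop}\label{prop:ferm}
We have $\bar S(u)\,e_{I,J}=\dfrac{G_{I,J}(a)}{G_{J,I}(-a)}\;e_{J,I}$.
\end{prop}

The proof uses an average over a torus. For $0<|q|<1$ and $t=-q$ let $\langle\,\cdot\,\rangle_N$ be the average over $|w_1|=\dots=|w_N|=1$ with Macdonald's weight
\[
\Delta(w)=\prod_{k\neq l}\frac{(w_k/w_l;q)_\infty}{(tw_k/w_l;q)_\infty},
\]
normalized by $\langle1\rangle_N=1$. Let $W=(w_1^2,\dots,w_N^2)$. We denote by $s_{\l;\nu}$ the character of $GL_N$ with highest weight $(\l_1,\l_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$. The content of the box in row $i$ and column $j$ is $\operatorname{ct}(\square)=j-i$.

\begin{lem}\label{lem:pf}
Let $N$ be even and at least $2\max(\ell(\l),\ell(\nu))$. Put $\omega(m)=(1-q^m)/(1+q^m)$. Then
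\[
\big\langle s_{\l;\nu}(W)\big\rangle_N=\delta_{\l,\nu}\prod_{\square\in\l}\frac{\omega(N+2\operatorname{ct}(\square)+1)}{\omega(N+2\operatorname{ct}(\square)-1)} .
\]
\end{lem}
The proof is in Appendix~\ref{app:pf}.

\begin{proof}[Proof of Proposition~\ref{prop:ferm}]
Let $\mu'$ be the transposed partition. We first show that
\begin{equation}\label{eq:Sbar}
\bar S\,s_\mu=(-1)^{|\mu|}\prod_{\square\in\mu'}\frac{\zeta(2\operatorname{ct}(\square)+1)}{\zeta(2\operatorname{ct}(\square)-1)}\;s_{\mu'},\qquad
\zeta(j)=\frac{x-q^j}{x+q^j}.
\end{equation}
By \eqref{eq:Rsym} and \eqref{eq:Zeven} this is an identity of rational functions in $q$ and $x$. So we may take $0<|q|<1$ and $x=t^{-N}=q^{-N}$ with $N$ even and large.

The orthogonality relations on the torus \cite[Ch.~VI, \S9]{Mac} read
\[
\big\langle P^*_\l(w)P_\nu(w^{-1})\big\rangle_N=\delta_{\l,\nu}\prod_{\square\in\l}\frac{1-t^N\chi_\square}{1-qt^{N-1}\chi_\square}.
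\]
For $x=t^{-N}$ this product, multiplied by $v^{|\l|}$, is the coefficient in \eqref{eq:Rsym}. By the Cauchy identity, on the levels that concern us,
\[
\sR=\Big\langle\exp\Big(\sum_{n>0}\frac{1-t^n}{1-q^n}\frac{X_np_n(w)}n\Big)\exp\Big(\sum_{n>0}\frac{1-t^n}{1-q^n}\frac{v^nZ_np_n(w^{-1})}n\Big)\Big\rangle_N .
\]
Dropping the odd modes and using \eqref{eq:Zeven} we get
\[
\bar S=\Big\langle\exp\Big(\sum_{m>0}\frac{\xi_mp_m(W)}m\Big)\exp\Big(-\sum_{m>0}p_m(W^{-1})\frac\partial{\partial\xi_m}\Big)\Big\rangle_N .
\]
Apply the operator inside the brackets to $s_\mu$. The coefficient of $s_\l$ in the result is
\[
\sum_\rho(-1)^{|\mu|-|\rho|}s_{\l/\rho}(W)\,s_{\mu'/\rho'}(W^{-1})=(-1)^{|\mu|}s_{\l;\mu'}(W),
\]
by Koike's formula \cite{Koike}. Now Lemma~\ref{lem:pf} gives \eqref{eq:Sbar}, because $\omega(N+j)=\zeta(j)$.

We return to \eqref{eq:par}, where $\zeta(j)=i\tan\pi(u-j\e_1)$. Let $s_\mu=e_{I,J}$, so that $s_{\mu'}=e_{J,I}$. A diagonal hook of $\mu'$ has arm $(j-1)/2$ and leg $(k-1)/2$ with $j\in I$ and $k\in J$. The product in \eqref{eq:Sbar} telescopes along it. Using $\e_1+\e_2=-\frac12$, we find that the hook contributes
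\[
(-1)^{(j+k)/2}\frac{\zeta(j)}{\zeta(-k)}
=\frac{\sin\pi\frac{2a-jb^{-1}}{2Q}}{\sin\pi\frac{2a+jb}{2Q}}\cdot\frac{\sin\pi\frac{2a-kb}{2Q}}{\sin\pi\frac{2a+kb^{-1}}{2Q}}
=\frac{G_j(a;b)}{G_j(-a;b^{-1})}\cdot\frac{G_k(a;b^{-1})}{G_k(-a;b)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix the level $d$. Let $\mathcal L\subset\bar F$ be the image of the level $d$ part of $F\otimes\bbC[a]$. It is a free $\bbC[a]$-module of finite rank, and $\s_1$ preserves it. We fix a basis of $\mathcal L$. The projection from $F$ and the involution $\s_1$ are then given by polynomial matrices, so they can be applied to meromorphic vectors. Define $h_{I,J}(a)$ as the projection of
\begin{equation}\label{eq:h}
\frac{\Psi(u)\,e_{I,J}}{G_{I,J}(a)} .
\end{equation}
By Lemma~\ref{lem:i}, for generic $a$ the operator $\Psi(u)$ maps the ideal generated by the odd variables onto $\sum_n\ii_nF$. Therefore the $h_{I,J}(a)$ form a basis of the quotient for generic $a$.

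\subsubsection*{The two reflections}
By \eqref{eq:S} and Proposition~\ref{prop:ferm},
\[
\s\,h_{I,J}(a)=h_{J,I}(-a),\qquad
R(u)\,h_{I,J}(a)=\frac{G_{J,I}(Q-a)}{G_{J,I}(-a)}\,h_{J,I}(Q-a).
\]
We have
\[
\frac{G_j(Q-a;b^{-1})}{G_j(-a;b^{-1})}=-\frac{2(Q-a)+jb^{-1}}{2a+jb},
\]
and the number of such factors is even. So the ratio above equals $m_{J,I}(Q-a)/m_{I,J}(a)$. We conclude that
\begin{equation}\label{eq:refl}
\s_1h_{I,J}=h_{J,I},\qquad\s_2(m_{I,J}h_{I,J})=m_{J,I}h_{J,I}.
\end{equation}

\subsubsection*{Polynomiality in the Heisenberg basis}
Every pole of \eqref{eq:h} has the form $2a=kb+lb^{-1}$ with unique integers $k,l$. There are two types.
\begin{itemize}
\item At a pole of $\Psi$ both $k$ and $l$ are negative, by \eqref{eq:walls} and \eqref{eq:Psi}.
\item At a zero of $G_{I,J}$ we have $\{k,l\}=\{-2n,j-2n\}$ with $n\geq0$ and $j>0$ odd. The smaller of the two numbers is then even and nonpositive, and the larger is odd.
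\end{itemize}
The pairs $(k,l)$ and $(-k,-l)$ cannot both be among these. By the first relation in \eqref{eq:refl}, a pole of $h_{I,J}$ at $a$ would give a pole of $h_{J,I}$ at $-a$. Hence $h_{I,J}$ is entire.

By \eqref{eq:Psiprop} and Stirling's formula, $h_{I,J}$ has polynomial growth for $\operatorname{Re}(a/Q)\geq0$. The first relation in \eqref{eq:refl} gives the same in the other half plane. Therefore $h_{I,J}$ is a polynomial, that is, $h_{I,J}\in\mathcal L$.

\subsubsection*{Polynomiality in the Virasoro basis}
Let $\mathcal L'\subset\bar F$ be the $\bbC[a]$-span of the Virasoro monomials of level $d$. It is preserved by $\s_2$. Its localization coincides with that of $\mathcal L$ at every point outside \eqref{eq:walls}. So $m_{I,J}h_{I,J}$ lies in $\mathcal L'$ locally at all such points. By the second relation in \eqref{eq:refl}, the same holds at every $u$ for which $-u$ is outside \eqref{eq:walls}. As $\e_1/\e_2$ is irrational, these two cases cover all points. Hence $m_{I,J}h_{I,J}\in\mathcal L'$.

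Choose polynomial representatives $\MH'_{I,J}$ of $h_{I,J}$ and $\MV'_{I,J}1$ of $m_{I,J}h_{I,J}$. By \eqref{eq:refl} the elements
\[
\MH_{I,J}=\tfrac12\big(\MH'_{I,J}+\s_1\MH'_{J,I}\big),\qquad
\MV_{I,J}(a)=\tfrac12\big(\MV'_{I,J}(a)+\MV'_{J,I}(Q-a)\big)
\]
represent the same classes and satisfy \eqref{eq:main1} and \eqref{eq:main2}.

\subsubsection*{Uniqueness}
Conditions \eqref{eq:main1} and \eqref{eq:main2} imply that the class $h$ of $\MH_{I,J}$ satisfies
\[
U(u)h(a)=\ell_{I,J}(a)\,h(a-Q),\qquad \ell_{I,J}(a)=\frac{m_{J,I}(Q-a)}{m_{I,J}(a)}.
\]
Expand a rational solution of this equation in our basis. The coefficient $f$ of $h_{I',J'}$ satisfies
\[
f(a)\,\ell_{I',J'}(a)=\ell_{I,J}(a)f(a-Q).
\]
If $f\neq0$, then $\ell_{I,J}$ and $\ell_{I',J'}$ have the same total order on each coset of $Q\bbZ$. The numbers $\pm jb/2$ and $\pm jb^{-1}/2$, with $j$ odd and positive, are pairwise distinct modulo $Q\bbZ$. Hence $(I',J')=(I,J)$. Then $f$ is periodic and rational, so it is constant.\qed

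\medskip
By \eqref{eq:Psiprop}, Lemma~\ref{lem:i} and \eqref{eq:h}, when $h_{I,J}$ is written in the even variables $c_{-2},c_{-4},\dots$ its leading term at $a=\infty$ is proportional to $e_{I,J}$. This is the statement compared with \eqref{eq:four} in the introduction.

\subsection{Solution of the reflection relations}
Following \cite{BJMS,NS} we normalize the basis by Gamma functions:
\[
f_{I,J}(a)=\prod_{j\in I}C_j(a;b)\prod_{j\in J}C_j(a;b^{-1})\cdot\MV_{I,J}(a)1,\qquad
C_j(a;b)=\Gamma\Big(\frac{2a+jb}{2Q}\Big)\Gamma\Big(\frac{2(Q-a)+jb^{-1}}{2Q}\Big).
\]

\begin{cor}\label{cor:sol}
We have $\s_1f_{I,J}\equiv\s_2f_{I,J}\equiv f_{J,I}$. Let $\langle\,\cdot\,\rangle_a$ be a meromorphic family of linear functionals on the descendants of two chiralities which vanishes on the images of the integrals of motion. It satisfies the reflection relations if and only if the functions
\[
\varphi_{I,J,\bar I,\bar J}(a)=\big\langle f_{I,J}(a)\otimes f_{\bar I,\bar J}(a)\big\rangle_a
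\]
are $Q$-periodic and obey $\varphi_{I,J,\bar I,\bar J}(-a)=\varphi_{J,I,\bar J,\bar I}(a)$.
\end{cor}
\begin{proof}
The statement for $\s_2$ follows from \eqref{eq:main1} and $C_j(Q-a;b)=C_j(a;b^{-1})$. The statement for $\s_1$ follows from \eqref{eq:main1} and \eqref{eq:main2}, since
\[
(2a+jb)\,C_j(a;b)=2Q\,\Gamma\Big(1+\frac{2a+jb}{2Q}\Big)\Gamma\Big(1+\frac{-2a+jb^{-1}}{2Q}\Big)
\]
is invariant under $(a,b)\mapsto(-a,b^{-1})$. The $f_{I,J}$ form a basis for generic $a$. So the reflection relations are equivalent to $\varphi_{I,J,\bar I,\bar J}(-a)=\varphi_{J,I,\bar J,\bar I}(a)=\varphi_{I,J,\bar I,\bar J}(Q-a)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:asym}}\label{app:asym}
\subsection{The solutions at $z=0$}
Write $M_2(z,u)=uH+\sum_{k\geq0}M^{(k)}z^k$. The matrices $M^{(k)}$ do not depend on $u$ and are bounded in $k$. The coefficients of $\eta_\l=\sum_n\eta^{(n)}z^n$ satisfy
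\[
\big(n+uD_\b-\e_\l-M^{(0)}\big)\eta^{(n)}=\sum_{k=1}^nM^{(k)}\eta^{(n-k)} .
\]
The matrix on the left is block triangular for the grading by $D_\b$. Its diagonal block with $D_\b=0$ is $n-\e_\l-M_1(0)$. This block is invertible for $n\geq1$ by our assumption on $\e_1,\e_2$. The block with $D_\b=m>0$ is $n+mu$ plus a fixed matrix.

For $\operatorname{Re}u\geq u_0$ the inverse is therefore holomorphic in $u$ and bounded by $C/n$. So $\|\eta^{(n)}\|\leq\frac{C'}n\sum_{k<n}\|\eta^{(k)}\|$. The coefficients grow at most polynomially in $n$, uniformly in $u$, and the series converges uniformly for fixed $z\in(0,1)$.

As $u\to\infty$, the inverse tends to the inverse of the block $D_\b=0$ composed with the projection onto that block. The recursion then becomes the one for $y_\l(z)\otimes1$. This proves (a) for $\eta_\l$. For $\eta^*_\l$ the matrix is $n+uD_\a+\e_\l+M^{(0)}$, acting from the right, and the same argument applies.

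\subsection{The solution at $z=1$}
In the variable $\tau$, equation \eqref{eq:ode} reads
\[
\partial_\tau\Phi=\Big(-uH+N_0(\tau)+\sum_{0<|m|\leq d}N_m(\tau)\Big)\Phi,\qquad[H,N_m]=mN_m .
\]
Here $N_0=-M_1\otimes1-1\otimes M_1$. On a bounded interval of $\tau$ it is bounded, while $N_m=O(\tau^{-1})$ and $N_m'=O(\tau^{-2})$ for $m\ne0$. Substitute
\[
e^{u\tau H}\Phi=(1+\Xi)\widehat\Phi,\qquad\Xi=\sum_{m\neq0}\frac{e^{mu\tau}N_m}{mu}=O\Big(\frac1{|u|\tau}\Big).
\]
The exponentials are bounded because $\operatorname{Re}u$ is bounded. For $|u|\tau$ large we obtain
\[
\partial_\tau\widehat\Phi=\big(N_0+O(|u|^{-1}\tau^{-2})\big)\widehat\Phi .
\]
Let $\tau_0=s_0/|u|$ with $s_0$ large. The integral of the error term from $\tau_0$ to $\tau$ is $O(1/s_0)$. By Gronwall's inequality, uniformly in $u$,
\begin{equation}\label{eq:outer}
e^{u\tau H}\Phi(\tau,u)=\big(\Theta(\tau)\Theta(\tau_0)^{-1}+O(1/s_0)\big)\,e^{u\tau_0H}\Phi(\tau_0,u).
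\end{equation}

In the variable $s=u\tau$ the coefficient of the equation is $-H+\h E/s$ plus a holomorphic term which is $O(1/u)$ on compact sets. Let $\mathcal W(s)=(1+O(s))s^{\h E}$ be the Frobenius solution of
\begin{equation}\label{eq:model}
\partial_s\mathcal W=(-H+\h E/s)\,\mathcal W.
\end{equation}
There are no resonances, so Frobenius solutions depend continuously on the holomorphic term. Hence $\Phi(\tau_0,u)u^{\h E}\to\mathcal W(\pm is_0)$ for fixed $s_0$.

The operator $E$ has no component commuting with $H$. The substitution used above, applied to \eqref{eq:model} on the imaginary axis, gives an equation with coefficient $O(|s|^{-2})$. So the limits
\[
B_\pm=\lim_{s\to\pm i\infty}e^{sH}\mathcal W(s)
\]
exist and are invertible. Multiply \eqref{eq:outer} on the right by $u^{\h E}$. Letting first $u\to\infty$ and then $s_0\to\infty$ proves (b).

\subsection{Calculation of $B_\pm$}
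The operators $H$ and $E$ are derivations of the polynomial ring $\Lambda\otimes\Lambda$. They preserve each plane spanned by $\cb_{-n}$ and $c_{-n}$:
\[
H\cb_{-n}=\tfrac n2c_{-n},\qquad Hc_{-n}=\tfrac n2\cb_{-n},\qquad E\cb_{-n}=n\cb_{-n},\qquad Ec_{-n}=-nc_{-n}.
\]
Therefore $\mathcal W(s)$ and $B_\pm$ are algebra automorphisms, with determinant $1$ on each of these planes. On the $n$-th plane, \eqref{eq:model} has the following solution in modified Bessel functions:
\[
\sqrt{\frac{ns}{2\pi}}\,\Big(K_{n\h-\frac12}(ns/2)\,\cb_{-n}+K_{n\h+\frac12}(ns/2)\,c_{-n}\Big).
\]
As $s\to\pm i\infty$ it is asymptotic to $e^{-ns/2}\a_{-n}$, so it equals $\mathcal W(s)B_\pm^{-1}\a_{-n}$. In its expansion at $s=0$ the coefficient of $s^{n\h}\cb_{-n}$ is $A_n^-$, and that of $s^{-n\h}c_{-n}$ is $A_n^+$. Hence $B_\pm^{-1}\a_{-n}=\iota(\a_{-n})$.

Let $f$ lie in the $n$-th plane, and take determinants in the basis $\a_{-n},\b_{-n}$. The coefficient of $\b_{-n}$ in $B_\pm f$ is
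\[
\det(\a_{-n},B_\pm f)=\det(\iota(\a_{-n}),f).
\]
Since $\det(\cb_{-n},c_{-n})=-1$, this equals $A_n^+$ for $f=\cb_{-n}$ and $-A_n^-$ for $f=c_{-n}$. This proves (c).

\section{Proof of Lemma~\ref{lem:pf}}\label{app:pf}
Let $\vartheta(w)=(w;q)_\infty(q/w;q)_\infty$ and $f(w)=\vartheta(w)/\vartheta(-w)$. Then
\[
f(qw)=f(1/w)=-f(w),\qquad f(w)f(-w)=1 .
\]
For $t=-q$ the weight becomes
\[
\Delta(w)=\prod_{k<l}\Big(\frac{w_k}{w_l}-\frac{w_l}{w_k}\Big)f(w_k/w_l).
\]

For even $N$ we use the elliptic form of Schur's Pfaffian identity,
\[
\prod_{k<l}f(w_k/w_l)=\operatorname{Pf}\big(f(w_k/w_l)\big).
\]
We recall its proof. Both sides are antisymmetric and change sign under $w_1\mapsto qw_1$. As functions of $w_1$ they have only simple poles, at the points $-w_lq^\bbZ$. The residues at $w_1=-w_2$ agree by induction on $N$, because $f(w)f(-w)=1$. The difference is thus holomorphic on $\bbC^*$ and changes sign under $w_1\mapsto qw_1$. So all its Laurent coefficients vanish.

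By the Weyl character formula,
\[
s_{\l;\nu}(W)\,\Delta(w)=\det\big(w_k^{m_l}\big)\operatorname{Pf}\big(f(w_k/w_l)\big).
\]
Here $m_1>\dots>m_N$ are odd integers, given for $l\leq N/2$ by
\[
m_l=2\l_l+N+1-2l,\qquad m_{N+1-l}=-(2\nu_l+N+1-2l).
\]
The left hand side is holomorphic near the unit torus. We may therefore take its constant term on circles of slightly increasing radii $|w_1|<\dots<|w_N|$.

In the annulus $|q|<|w|<1$ we have
\[
f(w)=C\sum_{m\in\bbZ}\frac{(-w)^m}{1+q^m}
\]
with a constant $C\neq0$. This follows from $f(qw)=-f(w)$ and the simple pole at $w=-1$. By the antisymmetry of the determinant, all terms of the Pfaffian contribute equally to the constant term. As in de Bruijn's formula \cite{dB}, the constant term is a fixed nonzero multiple of $\operatorname{Pf}(a_{kl})$, where $a_{kl}$ is the constant term of
\[
f(w/w')\,(w^{m_k}w'^{\,m_l}-w^{m_l}w'^{\,m_k}).
\]
The expansion of $f$ gives $a_{kl}=C\,\delta_{m_k+m_l,0}\,\omega(m_k)$.

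This Pfaffian vanishes unless the set $\{m_l\}$ is symmetric about $0$, which means $\l=\nu$. In that case it equals $C^{N/2}\prod_{l\leq N/2}\omega(m_l)$. Dividing by the value for $\l=\nu=\emptyset$ we get
\[
\big\langle s_{\l;\l}(W)\big\rangle_N=\prod_{l\leq N/2}\frac{\omega(N+1-2l+2\l_l)}{\omega(N+1-2l)} .
\]
This is the product in the lemma, telescoped along the rows of $\l$.

\end{document}
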